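\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks[4]

\begin{document}
\title[Critical heights of breathers and rogue waves]{Critical heights for the contour lines of breathers and rogue waves of the Kundu--Eckhaus equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the closed contour lines of $|u|^2$ by convexity for the whole Akhmediev--Peregrine--Kuznetsov--Ma family of the Kundu--Eckhaus and nonlinear Schr\"odinger equations. For background amplitude $c$ and peak amplitude $(1+2\eta)c$, a contour around a peak is convex exactly when its height above the background is at least $d_c=c^2[2\eta^2+(\sqrt{1+8\eta^2}-1)/2]$. The known value $3c^2$ is the case $\eta=1$. Below the background, an Akhmediev breather with $1/2<\eta<1$ has an isolated window of convex heights. For moving breathers we obtain an exact convexity criterion and a threshold that is uniform in the velocity and optimal for $\eta\le\sqrt3$. Finally, we prove that there is an absolute constant $\theta<1$ such that, for every $N$ and all free parameters, the contours of an $N$th-order rogue wave above the amplitude $\theta(2N+1)c$ are convex.
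\end{abstract}
\maketitle

\section{Introduction}

The focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
iq_t+q_{xx}+2|q|^2q=0
\end{equation}
is the basic model for modulated waves in fibers and on deep water. The substitution $u=q\exp(2i\beta\int|q|^2dx)$ turns it into the Kundu--Eckhaus (KE) equation \cite{kundu}
\begin{equation}\label{ke}
iu_t+u_{xx}+2|u|^2u+4\beta^2|u|^4u-4i\beta(|u|^2)_xu=0 .
\end{equation}
One Darboux transformation of a plane wave gives a family of solutions indexed by a spectral parameter $\lambda=\xi+i\eta$, $\eta>0$. For $\xi=0$ these are the Akhmediev breather ($\eta<1$) \cite{ak}, the first-order rogue wave ($\eta=1$) \cite{per} and the Kuznetsov--Ma breather ($\eta>1$) \cite{kuz,ma}. For $\xi\ne0$ they are the moving breathers of Tajiri and Watanabe \cite{tw}. Repeating the transformation at $\lambda=i$ gives the higher-order rogue waves \cite{gll}.

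He et al.\ \cite{few} measured the size of a rogue wave by a contour line of its intensity. Yuan, Qiu, Liu, Porsezian and He \cite{yuan} then followed the contour $|u|^2=c^2+d$ of the first-order rogue wave through all heights. They found it to be convex for $3c^2\le d<8c^2$, non-convex (``concave'') for $0<d<3c^2$, and a pair of convex curves for $-c^2<d<0$. Their test counts the tangents in one direction. This detects a dent, but does not by itself prove convexity. A similar study of a lump appears in \cite{cao}. For breathers, contour plots are given in \cite{kar}, and the zeros of the Akhmediev breather are located in \cite{kvg}. For higher orders, the peak height is known \cite{chin,wang}, as is the limiting profile of solutions that attain the largest possible amplitude \cite{blm,gmm}. We know of no convexity classification for breathers, and no convexity result for higher-order rogue waves with arbitrary parameters.

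This leaves three questions. How does the critical height depend on $\lambda$? Do breathers pass through the same sequence of shapes as the rogue wave? Does a convex range of heights persist uniformly in the order?

In section 2 we reduce convexity to the sign of one polynomial on a sphere. Section 3 gives the critical height for $\xi=0$, and section 4 treats the contours below the background. Sections 5 and 6 deal with moving breathers and with rogue waves of any order. Section 7 collects the conclusions.

\section{The curvature of a contour line}

On a KE background of amplitude $c$ and wave number $a$, scaling and Galilean invariance give
\[
|u(x,t)|^2=c^2\,|q(c(x-kt),c^2t)|^2,\qquad k=2a-4\beta c^2,
\]
where $q$ solves \eqref{nls} and is generated from $e^{2it}$. Linear changes of $(x,t)$ preserve convexity. We therefore work with $q$, set $c=1$, and write the height as
\[
R=r^2=1+d,\qquad r\ge0 .
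\]

The Lax pair of \eqref{nls} is
\[
\psi_x=\begin{pmatrix}-i\lambda&q\\-\bar q&i\lambda\end{pmatrix}\psi,\qquad
\psi_t=\begin{pmatrix}-2i\lambda^2+i|q|^2&2\lambda q+iq_x\\-2\lambda\bar q+i\bar q_x&2i\lambda^2-i|q|^2\end{pmatrix}\psi .
\]
For a nonzero solution $\psi$ put
\[
f=4\eta\frac{\psi_1\bar\psi_2}{|\psi|^2},\qquad Z=2\eta\frac{|\psi_1|^2-|\psi_2|^2}{|\psi|^2}.
\]
The Darboux transformation \cite{ms} states that $\tilde q=q+f$ also solves \eqref{nls}. The $x$-part of the Lax pair gives the classical B\"acklund relations
\begin{equation}\label{bt}
|f|^2+Z^2=4\eta^2,\qquad f_x=-2i\xi f-Z(\tilde q+q),\qquad Z_x=|\tilde q|^2-|q|^2 .
\end{equation}

Take $q=e^{2it}$ and $\chi=e^{-2it}\psi_1/\psi_2$. Then $\chi_x=\chi^2-2i\lambda\chi+1$ and $\chi_t=2\lambda\chi_x$. Hence $\chi$ is a meromorphic function of $z=X+iY=x+2\lambda t$. We exclude constant $\chi$, which gives a plane wave. Write
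\[
e^{-2it}\tilde q=U+iV=1+\frac{4\eta\chi}{1+|\chi|^2}.
\]
The point $(U,V,Z)$ is the stereographic image of $\chi$ on the sphere
\[
\Sigma:\quad (U-1)^2+V^2+Z^2=4\eta^2 .
\]

Let $\chi_\pm$ be the roots of $\chi^2-2i\lambda\chi+1$, and let $p_\pm\in\Sigma$ be their images. They are stationary points of \eqref{bt}, so they lie at height $R=1$. Since $\chi_+\chi_-=1$, they are exchanged by $(V,Z)\mapsto(-V,-Z)$. For $\lambda\neq i$ the ratio $(\chi-\chi_+)/(\chi-\chi_-)$ is a nonzero multiple of $e^{(\chi_+-\chi_-)z}$. For $\lambda=i$ we have $\chi=-1-1/(z-z_0)$. In both cases the $(t,x)$-plane is the universal cover of $\Sigma\setminus\{p_\pm\}$.

The contour at height $R$ is the preimage of the spherical curve
\begin{equation}\label{curve}
V^2=R-U^2,\qquad Z^2=2(U-U_0),\qquad U_0=\tfrac12(R+1)-2\eta^2 .
\end{equation}
For $|2\eta-1|<r<2\eta+1$ we have $|U_0|<r$, and \eqref{curve} is one simple closed curve, on which $U$ ranges over $[U_0,r]$. For $0<r<2\eta-1$ we have $U_0<-r$, and \eqref{curve} consists of two such curves, one in $Z>0$ and one in $Z<0$. A closed disc that avoids $p_\pm$ lifts to disjoint copies of itself. This gives the following types, which do not depend on $\xi$.
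\begin{itemize}
\item \emph{Peak contours}, for $\max(1,2\eta-1)<r<2\eta+1$. Each is a closed curve around one maximum.
\item \emph{Outer valley contours}, for $\eta<1$ and $|2\eta-1|<r<1$. Each is a closed curve around one minimum if $\eta\le\frac12$, and around two zeros if $\eta>\frac12$.
\item \emph{Inner valley contours}, for $0<r<\min(1,2\eta-1)$. Each is a closed curve around one zero.
\item For $1<r<2\eta-1$ both spherical curves separate $p_+$ from $p_-$, and they lift to two unbounded periodic curves.
\end{itemize}
The level $r=1$ passes through $p_\pm$ and is unbounded. For $\eta>\frac12$, $\eta\ne1$, the level $r=2\eta-1$ passes through the saddle points.

We now compute the curvature. Put $S=(U-1,V,Z)$. By \eqref{bt},
\[
S_X=\bigl(2\xi V-Z(U+1),\ -2\xi(U-1)-ZV,\ d\bigr).
\]
Since $\chi$ is meromorphic in $z$, we also have $2\eta S_Y=-S\times S_X$. Regarding $R=U^2+V^2$ as a function of $(X,Y)$, we obtain
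\begin{equation}\label{grad}
\begin{aligned}
G_1&:=\tfrac12R_X=2\xi V-Z(R+U),\\
G_2&:=-\eta R_Y=V(d-Z^2)+2\xi Z(R-U).
\end{aligned}
\end{equation}
The vector field $\tau=-VZ\partial_U+UZ\partial_V-V\partial_Z$ is tangent to the curves \eqref{curve}, and it vanishes only at critical points of $R$ on $\Sigma$. The normal of a contour therefore turns in the sense given by the sign of $K=G_2\,\tau G_1-G_1\,\tau G_2$. The expansion in the appendix gives
\begin{equation}\label{K}
\begin{aligned}
K={}&V^2(R+U)(d+Z^2)+RZ^2(1+U)(d-Z^2)\\
&+4\xi VZ(RZ^2-V^2)+4\xi^2\bigl[V^2(R-U)+RZ^2(U-1)\bigr].
\end{aligned}
\end{equation}
A smooth simple closed plane curve is convex exactly when its curvature keeps one sign. We have thus proved the following criterion.

\begin{lemma}\label{crit}
For any $\lambda$, a peak or valley contour is convex if and only if $K$ does not change sign on the corresponding curve \eqref{curve}.
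\end{lemma}

To control all $\xi$ at once, set $P=RZ^2$, $Q=V^2$ and
\[
A_\pm=P(1+U)\pm Q(R+U),\qquad C=P(1-U)-Q(R-U).
\]
Then $K=dA_+-Z^2A_-+4\xi VZ(P-Q)-4\xi^2C$, and
\[
A_-C=(P-RQ)^2-U^2(P-Q)^2=Q(P-Q)^2-d(P^2-RQ^2).
\]
Completing the square in $\xi$ gives
\begin{equation}\label{square}
\begin{aligned}
-CK&=\bigl[2\xi C-VZ(P-Q)\bigr]^2+d\,\Delta,\\
\Delta&=-A_+C-Z^2(P^2-RQ^2).
\end{aligned}
\end{equation}

\section{The critical height $d_c$}

Let $r_c$ be the positive root of $r^2-r=2\eta^2$, so that
\[
r_c=\frac{1+\sqrt{1+8\eta^2}}2,\qquad d_c=r_c^2-1=2\eta^2+\frac{\sqrt{1+8\eta^2}-1}{2}.
\]

\begin{theorem}\label{peak}
Let $\xi=0$ and $\eta>0$. A peak contour is convex if and only if $d\ge d_c$. In particular, all peak contours are convex if and only if $\eta\ge(3+\sqrt5)/2$.
\end{theorem}

\begin{proof}
On a peak contour $d>0$ and $R+U>0$, and \eqref{curve} gives
\begin{equation}\label{dz}
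d-Z^2=2(r^2-r-2\eta^2)+2(r-U).
\end{equation}
At $U=U_0$ we have $Z=0$ and $V\ne0$, so $K>0$. At $U=r$ we have $V=0$ and $Z\neq0$, so $K$ has the sign of $r^2-r-2\eta^2$. Hence the contour is not convex for $r<r_c$.

Let $r\ge r_c$. Then $d-Z^2\ge0$ on the whole curve, so $K\ge0$ wherever $U\ge-1$. Where $U<-1$, we use $Z^2\le2(r+U)$, which holds because $U_0>-r$. This gives
\begin{align*}
K&\ge(d+Z^2)\bigl[V^2(R+U)+RZ^2(1+U)\bigr]\\
&\ge(d+Z^2)(r+U)\bigl[(r-U)(R+U)+2R(1+U)\bigr]\\
&=(d+Z^2)(r+U)^2(R+2r-U)\ge0 .
\end{align*}
The contour is convex by Lemma \ref{crit}.

Since $r_c>1$, all peak contours are convex exactly when $r_c\le2\eta-1$. This is equivalent to $\eta>1$ and $\eta^2-3\eta+1\ge0$.
\end{proof}

For $\eta=1$ we recover the value $d_c=3$ of \cite{yuan}, now with the curvature checked at every point of the contour.

\section{The contour line below the background}

We begin with the contours around a single zero.

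\begin{theorem}\label{inner}
For every $\lambda$, all inner valley contours are strictly convex.
\end{theorem}

\begin{proof}
Here $r<1$ and $U_0<-r$. Therefore
\[
P>2R(r+U)\ge r(r-U)(r+U)=rQ .
\]
Moreover $R(1\pm U)^2-(R\pm U)^2=(1-R)V^2\ge0$, so $|R\pm U|\le r(1\pm U)$. It follows that
\[
A_+\ge(1+U)(P-rQ)>0,\qquad C\ge(1-U)(P-rQ)>0,
\]
and hence $\Delta<0$. Since $d<0$, identity \eqref{square} gives $K<0$.
\end{proof}

Outer valley contours have no counterpart for the rogue wave, and they bring two further critical heights. Fix $0<\eta<1$ and put
\[
R_w=\frac{4\eta^2-1}3,\qquad W=U+2\eta^2-1 .
\]
For $0<R<1$ and $1-2\eta^2\le U\le1$ define
\[
\Phi(U,R)=\frac{(1-U^2/R)_+\,(R+U)_+\,W}{(1+U)(2W+1-R)(W+1-R)},\qquad \mu(R)=\max_U\Phi(U,R),
\]
where $(\cdot)_+$ is the positive part.

\begin{theorem}\label{outer}
Let $\xi=0$ and $0<\eta<1$. The equation $\mu(R)=1$ has a unique solution $R_*$, and
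\[
\max\{R_w,(2\eta-1)^2\}<R_*<1 .
\]
An outer valley contour is convex if and only if $R_w\le R\le R_*$.
\end{theorem}

\begin{proof}
On \eqref{curve} we have $Z^2=2W+1-R$, so
\begin{equation}\label{Kval}
\tfrac12K=V^2(R+U)W-RZ^2(1+U)(W+1-R).
\end{equation}
At $U=r$, formula \eqref{K} gives $K<0$. Convexity therefore means $K\le0$ on the whole curve.

At $U=U_0$ we have $K=dV^2(R+U_0)$ with $R+U_0=\frac32(R-R_w)$. Thus the contour is not convex if $R<R_w$.

Suppose $R\ge R_w$. Then $R+U\ge0$ on the curve. Since $W+1-R=(Z^2-d)/2>0$, \eqref{Kval} gives $K\le0$ wherever $W\le0$. Wherever $W>0$, the sign of $K$ is that of $\Phi-1$. Every $U$ with $W>0$ and $U^2\le R$ occurs on the curve, and $\Phi=0$ for $U^2\ge R$. So the contour is convex exactly when $\mu(R)\le1$.

For fixed $U$, the numerator of $\Phi$ is nondecreasing in $R$, and the denominator is positive and strictly decreasing. Hence $\mu$ is continuous and nondecreasing, and it is strictly increasing where it is positive. As $R\to1$, $\Phi$ tends to $(1-U^2)/(2W)$ for $W>0$. This limit is unbounded as $U\downarrow1-2\eta^2$, so $\mu(R)\to\infty$.

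It remains to find a suitable height with $\mu<1$. If $\eta\le\frac12$, then $R_w\le0$, and $\mu$ vanishes at $R=(1-2\eta^2)^2>(1-2\eta)^2$. If $\eta>\frac12$, take $R=R_w$, which exceeds $(2\eta-1)^2$. There $2W+1-R=2(R+U)$ and $(1-U^2/R)_+\le1-U^2$. Hence $\Phi\le(1-U)/2\le\eta^2<1$.
\end{proof}

At $R=R_*$ the right side of \eqref{Kval}, a quartic in $U$, has a double root. Thus $R_*$ is a zero of its discriminant, and $\mu(R)=1$ selects the correct zero.

\section{The contour line of a moving breather}

For $\xi\neq0$ the term of \eqref{K} that is odd in $VZ$ breaks the mirror symmetry of the contours. The height $d_c$ nevertheless keeps its role.

\begin{theorem}\label{moving}
Let $\xi\in\mathbb R$ and $\eta>0$. A peak contour is convex if
\begin{equation}\label{suff}
R\ge\max\{r_c^2,\ 4\eta^2-3\},
\end{equation}
and it is not convex if
\begin{equation}\label{nec}
(1+r)(r^2-r-2\eta^2)+2\xi^2(r-1)<0 .
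\end{equation}
For $\eta\le\sqrt3$, the peak contours at height $1+d$ are convex for all $\xi$ if and only if $d\ge d_c$.
\end{theorem}

\begin{proof}
At $U=U_0$ we have $K=V^2[(R+U)d+4\xi^2(R-U)]>0$. At $U=r$, $K$ is $2RZ^2$ times the left side of \eqref{nec}. This proves the non-convexity claim.

Now assume \eqref{suff}. By \eqref{square}, it suffices to prove $C<0$ and $\Delta\ge0$. Put $\sigma=r-U$ and $s=r+U$, so that $Q=\sigma s$. The two parts of \eqref{suff} give, through \eqref{dz} and $U_0\ge-1$,
\[
d-Z^2\ge2\sigma,\qquad 0\le P\le2R(1+U).
\]
Expanding $\Delta$ yields
\begin{equation}\label{Delta}
\Delta=P^2(U^2-1-Z^2)+2PQUd+Q^2(R^2-U^2+P).
\end{equation}

\emph{Case $U\ge0$.} If $U\ge1$, both terms of $-C=P(U-1)+Q(R-U)$ are nonnegative, and they do not vanish together. If $0\le U<1$, then $Q>d\ge Z^2$ and $R-U\ge R(1-U)$. In either case $C<0$.

Since $U^2-1-Z^2=d-Z^2-Q\ge\sigma(2-s)$, \eqref{Delta} gives
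\[
\Delta\ge\sigma\bigl[Qs(R^2-U^2)-PB\bigr],\qquad B=P(s-2)-2sUd-Qs .
\]
If $s\le2$, then $B\le0$ and $\Delta\ge0$. If $s>2$, then
\begin{align*}
B&\le2R(1+U)(s-2)-2sUd-Qs\\
&=\sigma\bigl[R-4r-2(1+r)U-U^2\bigr]\le\sigma d .
\end{align*}
Using $s^2\ge2(1+U)$ and $R^2-U^2\ge Rd$, we obtain
\[
PB\le2R(1+U)\sigma d\le\sigma s^2(R^2-U^2)=Qs(R^2-U^2).
\]
So $\Delta\ge0$ again.

\emph{Case $-1\le U<0$.} Here $d\ge2\sigma>2r$, which forces $R>5$. We also have $Q\ge d$, $Z^2\le2$ and $P\le2R$. Then $P(1-U)\le2R<dR\le Q(R-U)$, so $C<0$. Moreover
\[
|2PQUd|\le4R(1+U)|U|\,Qd\le RQ^2 .
\]
Since $R>5$, \eqref{Delta} gives
\[
\Delta\ge Q^2(R^2-R-1)-12R^2\ge(R-1)^2(R^2-R-1)-12R^2>0 .
\]
This proves convexity under \eqref{suff}.

Finally, $r_c^2=r_c+2\eta^2$ and $2\eta^2=r_c(r_c-1)$. Hence $r_c^2\ge4\eta^2-3$ exactly when $r_c\le3$, that is, when $\eta\le\sqrt3$. In this range \eqref{suff} reads $d\ge d_c$, and Theorem \ref{peak} shows that this is necessary for $\xi=0$.
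\end{proof}

For $\eta\le1$ and any $\xi$, condition \eqref{nec} holds when $r$ is slightly larger than $1$. All these breathers therefore have both convex and non-convex peak contours.

\section{The contour line of a higher-order rogue wave}

Let $q_0=e^{2it}$ and $q_j=q_{j-1}+f_j$ for $1\le j\le N$. Each step is a Darboux transformation at $\lambda=i$, made with an arbitrary nonzero eigenfunction of $q_{j-1}$. This construction includes the $N$th-order rogue waves with all their free parameters \cite{gll}. Put $M=2N+1$. Since $|f_j|\le2$, we have the known bound $|q_N|\le M$ \cite{chin,wang}.

\begin{theorem}\label{high}
There is an absolute constant $\theta<1$ with the following property. For every $N\ge1$, every such $q_N$ and every $h\in[\theta,1)$, each component of $\{|q_N|>hM\}$ is bounded by a smooth strictly convex closed curve. Each component contains exactly one critical point of $|q_N|$, a maximum.
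\end{theorem}

\begin{proof}
With $g_j=q_j+q_{j-1}$, the relations \eqref{bt} become
\begin{equation}\label{chain}
|f_j|^2+Z_j^2=4,\qquad f_{j,x}=-Z_jg_j,\qquad Z_{j,x}=\operatorname{Re}(\bar f_jg_j).
\end{equation}
Subtracting the NLS equations for $q_j$ and $q_{j-1}$ and using \eqref{chain} gives
\begin{equation}\label{chaint}
f_{j,t}=i\omega_jf_j-iZ_jg_{j,x},\qquad\omega_j=|q_j|^2+|q_{j-1}|^2 .
\end{equation}

\emph{Step 1: the highest peak.} Choose $\psi=(1,1)^T$ at the origin in every step, and mark this solution with a star. At the origin $f_j^*=2$, $Z_j^*=0$, $g_j^*=4j$ and $\omega_j=8j^2+2$. All $q^*_{j,x}$ vanish there, and all $q^*_{j,t}$ are imaginary. Differentiating \eqref{chain} and \eqref{chaint} gives
\[
f^*_{j,xx}=-32j^2,\qquad f^*_{j,xt}=0,\qquad f^*_{j,t}=2i\omega_j,\qquad f^*_{j,tt}=-2\omega_j^2 .
\]
Extend the formula $\omega_j=8j^2+2$ to $|j|\le N$. The term $j=0$ then accounts for $q_0$. At the origin $|q_N^*|_{xt}=0$, and
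\begin{align*}
|q_N^*|_{xx}&=-32\sum_{j=1}^Nj^2=-\frac43M(M^2-1),\\
|q_N^*|_{tt}&=-\sum_{|j|\le N}\omega_j^2+\frac1M\Bigl(\sum_{|j|\le N}\omega_j\Bigr)^2=-\frac{16}{45}M(M^2-1)(M^2-4).
\end{align*}

Following the near-field scaling of \cite{blm}, put $v_j=q_j/M$, $\hat x=Mx$ and $\hat t=M^2t$. In these variables $v_N$ solves \eqref{nls}. Since $M\ge3$, both eigenvalues of the Hessian of $|v_N^*|$ at the origin are at most $-128/729<-1/6$.

\emph{Step 2: any nearly maximal point.} Let $q_N$ be arbitrary, and consider a point where $|q_N|\ge(1-\varepsilon)M$, with $\varepsilon\le\frac12$. Multiply all $q_j$ by one constant phase so that $q_N>0$ there. By \eqref{chain},
\[
|q_0-1|^2+\sum_{j=1}^N\bigl(|f_j-2|^2+Z_j^2\bigr)\le4(M-q_N)\le4\varepsilon M .
\]
Write $D=\partial_{\hat x}$. Evaluate unstarred quantities at the chosen point and starred ones at the origin, and define
\[
E_k=\frac1M\Bigl[|D^kq_0-D^kq_0^*|+\sum_{j=1}^N\bigl(|D^kf_j-D^kf_j^*|+|D^kZ_j-D^kZ_j^*|\bigr)\Bigr].
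\]
The Cauchy--Schwarz inequality gives $E_0\le2\sqrt\varepsilon$.

In the scaled variable, \eqref{chain} reads
\[
Df_j=-Z_j(v_j+v_{j-1}),\qquad DZ_j=\operatorname{Re}\bigl[\bar f_j(v_j+v_{j-1})\bigr],
\]
where $v_j=(q_0+f_1+\dots+f_j)/M$ and $Dq_0=0$. We have $|f_j|,|Z_j|\le2$ and $|v_j|\le1$. By the Leibniz rule and induction, $D^kf_j$, $D^kZ_j$ and $D^kv_j$ are bounded by constants that depend only on $k$. We also have $\max_j|D^kv_j-D^kv_j^*|\le E_k$. Subtracting the starred Leibniz expansions from the unstarred ones and averaging over $j$ gives
\[
E_{k+1}\le L_k(E_0+\dots+E_k),
\]
where $L_k$ depends only on $k$. Hence $E_k=O(\sqrt\varepsilon)$ for $k\le4$, with an absolute constant.

Equation \eqref{nls} replaces $\hat t$-derivatives by $\hat x$-derivatives. So the Hessian of $|v_N|$ is a fixed smooth function of $v_N,Dv_N,\dots,D^4v_N$ on the region $|v_N|\ge\frac12$. These arguments are uniformly bounded. The Hessian therefore differs from that of Step 1 by at most $L\sqrt\varepsilon$ in operator norm, with $L$ absolute. Fix $\varepsilon>0$ with $L\sqrt\varepsilon\le1/15$, and put $\theta=1-\varepsilon$. Then
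\begin{equation}\label{hess}
\operatorname{Hess}|v_N|\le-\tfrac1{10}I\qquad\text{wherever }|v_N|\ge\theta .
\end{equation}

\emph{Step 3: convexity.} Let $\Omega$ be a component of $\{|v_N|>h\}$, and fix $p\in\Omega$. The points $p'\in\Omega$ with $[p,p']\subset\Omega$ form an open set. This set is also closed in $\Omega$. Indeed, on a limit of such segments, concavity gives $|v_N|\ge\min(|v_N(p)|,|v_N(p')|)>h$. Hence $\Omega$ is convex.

By \eqref{hess}, the value of $|v_N|$ at the midpoint of $[p,p']$ exceeds $h+|p-p'|^2/80$. Since $|v_N|\le1$, the set $\Omega$ is bounded. On $\overline\Omega$ the function $|v_N|$ is strictly concave, so its only critical point is its interior maximum. Thus $\partial\Omega$ is smooth, and its curvature is nonzero by \eqref{hess}.
\end{proof}

The theorem does not require the wave to attain the amplitude $M$, and the convex range is a fixed fraction of $M$ at every order. Theorem \ref{peak} with $\eta=1$ shows that $\theta\ge2/3$ is necessary.

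\section{Conclusions}

For $\xi=0$, Theorems \ref{peak}--\ref{outer} decide the convexity of every regular closed contour. As the height falls from $(1+2\eta)^2c^2$, the contour in one period of the breather (in the whole plane if $\eta=1$) evolves as follows.
\begin{itemize}
\item $0<\eta\le\frac12$. A point opens into a convex curve, which becomes non-convex below $d_c$ and unbounded at the background. Below the background it closes into a non-convex curve, becomes convex at $R_*$, and shrinks to a point at $r=1-2\eta$.
\item $\frac12<\eta<1$. The evolution is the same down to $R_*$. The curve stays convex down to $d=-\frac43(1-\eta^2)c^2$, and then becomes non-convex again. At $r=2\eta-1$ it splits into two convex curves, which shrink to the zeros.
\item $\eta=1$. The evolution is the one found in \cite{yuan}.
\item $1<\eta<(3+\sqrt5)/2$. The curve is convex down to $d_c$ and non-convex down to the saddle level $r=2\eta-1$. It then opens into two periodic curves. Below the background there are two convex curves, which shrink to the zeros.
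\item $\eta\ge(3+\sqrt5)/2$. The evolution is as in the previous case, but the non-convex stage is absent.
\end{itemize}
These heights do not depend on $a$ or $\beta$. For moving breathers, the topology of the contours and the convexity around each zero are unchanged. For $\eta\le\sqrt3$, $d_c$ is the exact threshold uniform in $\xi$. For rogue waves of any order and any parameters, all contours above a fixed fraction of the maximal height are convex.

Two problems remain open. For a fixed $\xi\neq0$, Lemma \ref{crit} decides each height, but we have not proved that the convex peak heights form a single interval. For $N\ge2$, we have not computed $\theta$ or classified the lower contours.

\section*{Appendix}

We derive \eqref{K}. Applying $\tau$ to \eqref{grad}, with $\tau R=0$, gives
\begin{align*}
\tau G_1&=V(R+U+Z^2)+2\xi UZ,\\
\tau G_2&=Z\bigl[U(d-Z^2)+2V^2\bigr]-2\xi V(R-U-Z^2).
\end{align*}
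We collect powers of $\xi$ in $K=G_2\tau G_1-G_1\tau G_2$ and use $U^2+V^2=R$. The constant term is
\begin{multline*}
V^2(d-Z^2)(R+U+Z^2)+Z^2(R+U)\bigl[U(d-Z^2)+2V^2\bigr]\\
=V^2(R+U)(d+Z^2)+RZ^2(1+U)(d-Z^2).
\end{multline*}
The coefficient of $2\xi VZ$ is
\[
(R-U)(R+U+Z^2)-2V^2-(R+U)(R-U-Z^2)=2(RZ^2-V^2).
\]
The coefficient of $4\xi^2$ is
\[
UZ^2(R-U)+V^2(R-U-Z^2)=V^2(R-U)+RZ^2(U-1).
\]

\end{document}
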